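\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\DeclareMathOperator{\CH}{CH}
\newcommand{\runin}[1]{\medskip\noindent\textit{\textbf{#1}}}
\newcommand{\Case}[1]{\medskip\noindent\textbf{Case~#1:}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{Short Proofs for Visibilities with One Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A single-obstacle representation of a graph is a straight-line drawing together with a polygon that meets all non-edges and no edge. The polygon is an \emph{outside} obstacle if it lies in the unbounded face, and an \emph{inside} obstacle otherwise. Chaplick, Lipp, Park, and Wolff proved that the two resulting graph classes are incomparable, that the smallest graphs without a single-obstacle representation have eight vertices, and that the outside-obstacle graph sandwich problem is NP-hard.

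We give short, self-contained proofs of all three theorems. Incomparability and hardness follow from one lemma, which reads a 4-coloring off an outside-obstacle representation. All graphs with seven vertices are handled by one construction on two parallel lines. The coloring lemma also yields a 10-vertex graph that has an inside- but no outside-obstacle representation, which disproves a conjecture of the same authors.
\end{abstract}

\section{Introduction}

A basic question about any geometric model of graphs is which graphs it can express. Here the model is visibility around one obstacle. Let $C$ be an open simple polygon, and let $P$ be a finite set of points outside~$C$, no three of them collinear. Join two points of~$P$ by a straight edge whenever the segment between them avoids~$C$. The pair $(P,C)$ is a \emph{single-obstacle representation} of the resulting graph. It is an \emph{outside-obstacle representation} if $C$ lies in the unbounded face of the drawing, and an \emph{inside-obstacle representation} otherwise.

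In the \emph{outside-obstacle graph sandwich problem}, we are given graphs $G\subseteq H$ on the same vertex set and ask whether some graph $K$ with $G\subseteq K\subseteq H$ has an outside-obstacle representation. The inside- and single-obstacle versions are defined in the same way.

\runin{Previous work.}
Obstacle representations go back to Alpert et al.~\cite{akl}. They asked how small a graph without a single-obstacle representation can be, and whether one obstacle can always be replaced by one outside obstacle. Pach and Sar\i\"oz~\cite{ps} and Berman et al.~\cite{berman} found 10-vertex graphs that need two obstacles.

Chaplick et al.~\cite{clpw} answered both questions. To represent all 7-vertex graphs, they first treat graphs of circumference at most~6 and then draw 15 types of Hamiltonian graphs. Their negative results concern two graphs $B_8$ and $B_{11}$, and rest on an analysis of how the convex hulls of two cliques can cross. For $B_8$, a further case analysis over all possible convex hulls excludes inside obstacles. Their hardness proof reduces from monotone not-all-equal \textsc{3Sat}. Later work~\cite{balko,firman} studies other graph classes and bounds on the number of obstacles; we know of no other proofs of the three theorems.

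We reuse several ideas. The graphs $B_8$ and $B_{11}$, the fact that an outside obstacle avoids the convex hull of a clique, and the use of $B_{11}$ in Corollary~\ref{cor} are from~\cite{clpw}. Observation~\ref{obs:kite} is a variant of the half-plane lemma of Berman et al.~\cite{berman}. The possible shapes of an induced 4-cycle were already exploited in~\cite{akl,ps}. Drawings on two nearly straight rows were used for bipartite graphs in~\cite{akl,berman,fss}, and our inside obstacles follow the convex-obstacle construction of~\cite{akl}.

\runin{Preliminaries.}
Graphs are finite and simple. We identify edges and non-edges with their segments, and write $\CH$ for the convex hull. A \emph{face} of a drawing is a component of the complement of its vertices and edges.

A drawing extends to a single-obstacle representation if and only if one face~$F$ meets all non-edges. Indeed, an obstacle lies in such a face. Conversely, pick a point of~$F$ on each non-edge, connect these points by a polygonal tree in~$F$, and thicken the tree. We therefore treat $F$ itself as the obstacle. Deleting vertices only enlarges~$F$, so outside-obstacle representations pass to induced subgraphs.

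An \emph{escape ray} of a non-edge is a closed ray that starts on the non-edge and misses all vertices and edges. Such a ray has positive distance from the drawing, so it survives a small perturbation of the vertices. This gives the following.

\begin{obs}\label{obs:ray}
If the vertices of $G$ can be placed, possibly with coincidences and collinearities, so that every non-edge has an escape ray, then $G$ has an outside-obstacle representation.
\end{obs}

\runin{Our contribution.}
We reprove the three main results of~\cite{clpw}, without using any of its lemmas. (A graph is \emph{co-bipartite} if two cliques cover its vertices.)
\begin{itemize}[topsep=2pt]
\item The graphs with inside-obstacle representations and those with outside-obstacle representations form incomparable classes (Theorem~\ref{thm:incomparable}). In our proof, $B_{11}$ has no outside-obstacle representation because $K_5$ is not 4-colorable. Ten vertices suffice as well (Theorem~\ref{thm:inside}), contrary to a conjecture in~\cite{clpw}.
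\item All graphs with at most seven vertices have outside-obstacle representations (Theorem~\ref{thm:seven}), while the co-bipartite graph $B_8$ has no single-obstacle representation (Theorem~\ref{thm:eight}). One construction replaces the catalog of drawings, and one argument for $B_8$ covers both kinds of obstacle.
\item The outside-obstacle graph sandwich problem is NP-hard, even for co-bipartite graphs (Theorem~\ref{thm:hard}). The inside- and single-obstacle versions are NP-hard, too (Corollary~\ref{cor}).
\end{itemize}

\runin{Remarks and Open Problems.}
We do not reprove the further results of~\cite{clpw}, such as the circumference theorem (which we no longer need), the simple-polygon variant of the sandwich problem, or the version of Corollary~\ref{cor} for connected graphs. By Theorems~\ref{thm:seven} and~\ref{thm:inside}, the smallest graph with an inside- but no outside-obstacle representation has 8, 9, or 10 vertices. Which is it?

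\section{Graphs with Few Vertices}

In this section we draw every 7-vertex graph with three vertices in a top row and four in a bottom row. Non-edges between the rows escape sideways, and non-edges within a row escape vertically.

A \emph{threshold graph}~\cite{ch} is one that can be built by repeatedly adding an isolated or a dominating vertex. Every 3-vertex graph is a threshold graph, since it has a vertex of degree 0 or~2. Hence so is every 4-vertex graph with an isolated or dominating vertex.

\begin{lem}\label{lem:row}
Prescribe distinct $x$-coordinates for the vertices of a threshold graph. Then $y$-coordinates can be chosen so that every non-edge has a vertical downward escape ray whose $x$-coordinate is not a prescribed one.
\end{lem}
\begin{proof}
Add the vertices one by one. Put an isolated vertex below all earlier vertices; its non-edges then have escape rays close to it. Put a dominating vertex so high that its edges pass above the starting points of all rays chosen so far. This is possible because no ray has the $x$-coordinate of a vertex.
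\end{proof}

\begin{lem}\label{lem:rows}
Let $V(G)$ be partitioned into $A=\{p,q,r\}$ and a set $B$ that induces a threshold graph. Call $p$ and $r$ the \emph{ends} of~$A$. Then $G$ has an outside-obstacle representation if
\begin{enumerate}[(a),topsep=2pt]
\item no vertex of $B$ is adjacent to both ends, or
\item no vertex of $B$ has exactly $\{q\}$ or exactly $\{p,r\}$ as its neighborhood in~$A$.
\end{enumerate}
\end{lem}
\begin{proof}
Give $p,q,r$ the $x$-coordinates $-h,0,h$, where $h=3$ in case~(a) and $h=1$ in case~(b). Slide an interval of length~4 along the $x$-axis. For $h=3$ it picks out every subset of $A$ except $\{p,r\}$ and~$A$; for $h=1$, every subset except $\{p,r\}$ and~$\{q\}$. So we can give the vertices of $B$ distinct $x$-coordinates such that, for $a\in A$ and $b\in B$,
\[
|x(a)+x(b)|<2 \text{ if $ab$ is an edge,}\qquad |x(a)+x(b)|>2 \text{ otherwise.}
\]
Obtain $y$-coordinates by applying Lemma~\ref{lem:row} to $G[A]$ and to $G[B]$. For a small $\varepsilon>0$, place $a\in A$ at $(x(a),\,1-\varepsilon y(a))$ and $b\in B$ at $(x(b),\,-1+\varepsilon y(b))$.

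The edges between the rows cross the $x$-axis inside $(-1,1)$, and the non-edges between the rows cross it outside $[-1,1]$. Thus these non-edges escape along the $x$-axis. A non-edge within $B$ has a downward ray that misses the drawing of $G[B]$. For $\varepsilon=0$ this ray misses the edges between the rows, since it does not start at a vertex. So it also misses them for small~$\varepsilon$. Symmetrically, non-edges within $A$ escape upward, and Observation~\ref{obs:ray} applies.
\end{proof}

\begin{thm}\label{thm:seven}
Every graph with at most seven vertices has an outside-obstacle representation.
\end{thm}
\begin{proof}
We may assume that there are exactly seven vertices. Then some vertex~$v$ has even degree. Say that a vertex \emph{agrees on} two other vertices if it is adjacent to both or to neither. If $\deg v=2$, let $s,t$ be the neighbors of~$v$. If $\deg v=4$, let $s,t$ be its non-neighbors. If $\deg v\in\{0,6\}$, take any $w\ne v$ and, by the pigeonhole principle, two vertices $s,t\notin\{v,w\}$ on which $w$ agrees.

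Let $W$ consist of the four vertices other than $v,s,t$. Then $v$ agrees on $s,t$ and is adjacent to all or none of~$W$. Hence, for every $m\in W$, the complement $B$ of $A=\{s,t,m\}$ induces a threshold graph. Let $D$ be the set of vertices in $W$ that do not agree on $s,t$.

\Case{1} $|D|\le3$.
Each $w\in D\setminus\{m\}$ agrees either on $m,s$ or on $m,t$. We claim that $m$ can be chosen so that the same alternative holds for all these~$w$. For $|D|\le2$, take $m\in D$ (or any $m$ if $D$ is empty). For $|D|=3$, let $e$ be the adjacency function modulo~2, and sum $e(w,m)+e(w,s)$ over the six ordered pairs $(w,m)$ of distinct vertices of~$D$. Each term occurs twice, so the sum is~0. Hence the three vertices $m\in D$ cannot all contribute~1, and one that contributes~0 proves the claim.

By symmetry, assume that all of $D\setminus\{m\}$ agrees on $m,s$. Then every vertex of $B$ agrees on $s,t$ or on $s,m$, and Lemma~\ref{lem:rows}(b) applies with ends $t$ and~$m$.

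\Case{2} $D=W$.
Now $\deg v\in\{2,4\}$, and $W$ is partitioned into the set $S$ of neighbors of~$s$ and the set $T$ of neighbors of~$t$; say $|S|\ge|T|$. We apply Lemma~\ref{lem:rows}(a).
\begin{itemize}[topsep=2pt]
\item If $\deg v=4$, take any $m$, with ends $s$ and~$t$. They have no common neighbor.
\item If $\deg v=2$ and $|T|\le1$, take $m$ such that $T\subseteq\{m\}$, with ends $t$ and~$m$. The only neighbor of $t$ in $B$ is~$v$, which is not adjacent to~$m$.
\item If $\deg v=2$ and $|T|=2$, use instead $A=\{t\}\cup T$ and $B=\{s,v\}\cup S$, which is dominated by~$s$. Let the ends be $t$ and a vertex of~$T$. Within~$B$, only $s$ and $v$ can be adjacent to~$t$, and neither has a neighbor in~$T$.
\end{itemize}
This covers all cases.
\end{proof}

\section{Co-Bipartite Graphs}

Throughout this section, $F$ is a face that meets all non-edges. Our negative results rest on the following observation.

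\begin{obs}\label{obs:kite}
Let $xy$ be a non-edge, and let $p$ and $q$ be points on opposite sides of the line~$xy$. If the segments $xp$, $py$, $yq$, and $qx$ avoid~$F$, then $F$ lies inside the quadrilateral $xpyq$. In particular, $F$ is bounded.
\end{obs}
Indeed, the quadrilateral is simple, its interior contains the open segment $xy$, and $F$ is connected.

Call a non-edge $xy$ \emph{split} if $x$ and $y$ have common neighbors on both sides of the line~$xy$. Otherwise, the side that contains their common neighbors is the \emph{inner side} of $xy$ (chosen arbitrarily if there are none). Two non-edges are \emph{partners} if they are the diagonals of an induced 4-cycle.

The \emph{sign} of an unsplit non-edge $a_ib_i$ records whether its inner side is to the left or to the right of the directed line $\overrightarrow{a_ib_i}$. If two unsplit non-edges $a_ib_i$ and $a_jb_j$ are partners, then each lies on the inner side of the other, so both are sides of the convex hull of the four points. Therefore:
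\begin{equation}\label{eq:sign}
\parbox{.85\textwidth}{If unsplit partners $a_ib_i$ and $a_jb_j$ have the same sign, then $a_ib_ia_jb_j$ is a convex quadrilateral, and so $a_ia_j$ crosses $b_ib_j$.}
\end{equation}

\runin{Outside Obstacles and Colorings.}
For a graph $\Gamma$, define $G_\Gamma$ as follows. It has two disjoint cliques
\[
Z=\{c\}\cup\{a_i : i\in V(\Gamma)\}\qquad\text{and}\qquad Z'=\{b_i : i\in V(\Gamma)\},
\]
and the edges $a_ib_j$ and $a_jb_i$ for every edge $ij$ of~$\Gamma$. Let $H_\Gamma$ be obtained from $G_\Gamma$ by adding all edges $a_ib_j$ with $i\ne j$. In both graphs, all $a_ib_i$ and all $cb_i$ are non-edges.

\begin{lem}\label{lem:color}
Let $G_\Gamma\subseteq K\subseteq H_\Gamma$. In any outside-obstacle representation of~$K$, the indices $i$ for which $a_ib_i$ has a given sign induce a bipartite subgraph of~$\Gamma$. In particular, $\Gamma$ is 4-colorable.
\end{lem}
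\begin{proof}
As $F$ is unbounded, no non-edge is split (Observation~\ref{obs:kite}), so the signs are defined. Moreover, $F$ avoids $\CH(Z)$, whose boundary consists of edges.

Let $i$ and $j$ be adjacent indices of the given sign. By~\eqref{eq:sign}, the edges $a_ia_j$ and $b_ib_j$ cross in a point $p_{ij}\in\CH(Z)$. The segments $cp_{ij}$ and $p_{ij}b_i$ avoid~$F$. Fix $i$ and apply Observation~\ref{obs:kite} to the non-edge $cb_i$. It shows that all points $p_{ij}$, and hence all the corresponding vertices~$b_j$, lie on the same side of $\overrightarrow{cb_i}$. Color $i$ \emph{left} or \emph{right} accordingly (arbitrarily if there is no such~$j$). This coloring is proper, because $b_j$ is to the left of $\overrightarrow{cb_i}$ exactly when $b_i$ is to the right of $\overrightarrow{cb_j}$.
\end{proof}

\runin{Inside- vs.\ Outside-Obstacle Graphs.}
The co-bipartite graph $B_{11}$ of~\cite{clpw} is $G_{K_5}$. Let $B_{10}$ be $G_{K_4}$ with one more vertex~$c'$, adjacent exactly to $a_2,a_3,a_4$, and~$b_1$.

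\begin{thm}\label{thm:inside}
Each of $B_{11}$ and $B_{10}$ has an inside-obstacle representation with a triangular obstacle, and neither has an outside-obstacle representation.
\end{thm}
\begin{proof}
Lemma~\ref{lem:color} rules out an outside obstacle for $B_{11}$, since $K_5$ is not 4-colorable.

Suppose that $B_{10}$ has an outside-obstacle representation. By Lemma~\ref{lem:color} for $B_{10}-c'=G_{K_4}$, each sign occurs exactly twice among the four non-edges $a_ib_i$. But $B_{10}-c$ is also a copy of $G_{K_4}$, with the roles of $a_1$ and $b_1$ exchanged. So each sign still occurs exactly twice after one sign is reversed, which is absurd.

For the representations, let $k=5$ for $B_{11}$ and $k=4$ for $B_{10}$. Place $a_1,\dots,a_k,b_1,\dots,b_k$ in this order on a regular $2k$-gon. A tiny open triangle around the center blocks exactly the main diagonals $a_ib_i$. Choose it so that the line through one of its sides has exactly $a_1,\dots,a_k$ on the side away from the triangle, and put $c$ at a generic point of that side. Then $c$ sees exactly these vertices. For $B_{10}$, choose a second side in the same way for the consecutive vertices $a_2,a_3,a_4,b_1$, and put $c'$ on it. The triangle blocks $cc'$, and it is enclosed by the edges of the $2k$-gon.
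\end{proof}

In the other direction, the path on three vertices has an outside-obstacle representation, but no drawing of it has a bounded face. We obtain:

\begin{thm}\label{thm:incomparable}
The class of graphs with an inside-obstacle representation and the class of graphs with an outside-obstacle representation are incomparable.
\end{thm}

\runin{Eight Vertices.}
We now allow $F$ to be bounded. The next lemma shows that being split propagates from a non-edge to its partners.

\begin{lem}\label{lem:partner}
Let $xy$ and $zt$ be partners. If $xy$ is split, then so is $zt$, and $xzyt$ is a convex quadrilateral that contains~$F$.
\end{lem}
\begin{proof}
Suppose that $z$ and $t$ are on the same side of the line $xy$, with $t$ at least as far from it as~$z$. Let $w$ be a common neighbor of $x$ and $y$ on the other side. By Observation~\ref{obs:kite}, $F$ lies inside $xzyw$. But $zt$ misses the interior of this quadrilateral, a contradiction. Hence the line $xy$ separates $z$ from~$t$, and $F$ lies inside $xzyt$. Since $zt$ meets~$F$, the line $zt$ separates $x$ from~$y$.
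\end{proof}

The graph $B_8$ of~\cite{clpw} has the vertices $u,a_1,a_2,a_3$ and $v,b_1,b_2,b_3$. Its non-edges are $a_ib_i$, $ub_i$, and $va_i$ for $i=1,2,3$; in particular, it is co-bipartite.

\begin{thm}\label{thm:eight}
The graph $B_8$ has no single-obstacle representation. Hence the smallest graphs without such a representation have eight vertices.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:seven}, it suffices to prove the first statement. Suppose that a face~$F$ meets all non-edges. Below, $i$ and $j$ are always distinct. The non-edges $a_ib_i$ and $a_jb_j$ are partners, and so are $ub_i$ and $va_j$. The latter relation connects all six non-edges at $u$ and~$v$. By Lemma~\ref{lem:partner}, either all or none of these six are split, and the same holds for the three non-edges $a_ib_i$.

\Case{1} The non-edges at $u$ and $v$ are split.
The six convex quadrilaterals $ua_jb_iv$ contain $F$ and share the side~$uv$, so they have the same orientation. Say that $F$ is to the left of every line $\overrightarrow{a_jb_i}$. Since $a_ib_i$ meets~$F$, the vertex $a_i$ is to the left of $\overrightarrow{a_jb_i}$, and $b_i$ is to the left of $\overrightarrow{a_ib_j}$. Equivalently, $a_j$ and $b_j$ are to the right of $\overrightarrow{a_ib_i}$. Thus, after renumbering, $a_1b_1a_2b_2a_3b_3$ is a clockwise convex hexagon. But then $a_3b_3$ is to the right of $\overrightarrow{a_1b_2}$ and misses~$F$.

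\Case{2} Exactly the non-edges $a_ib_i$ are split.
Each quadrilateral $Q_{ij}=a_ia_jb_ib_j$ is convex and contains~$F$, so the non-edge $b_iu$ enters it at the corner~$b_i$. Hence $Q_{ij}$ is counterclockwise if and only if $a_j$ is to the left of $\overrightarrow{b_iu}$. As $ub_i$ is not split, the orientation of $Q_{ij}$ depends only on~$i$. However, $Q_{ji}$ is the reverse of $Q_{ij}$, so the three indices would need three different orientations.

\Case{3} No non-edge is split.
We may assume that $a_1b_1$ and $a_2b_2$ have the same sign. By~\eqref{eq:sign}, $a_1b_1a_2b_2$ is a convex quadrilateral. Let $p$ be the crossing point of its diagonals $a_1a_2$ and $b_1b_2$.

We claim that $p$ is on the inner side of every non-edge. This is clear for $a_1b_1$ and $a_2b_2$. It holds for $a_3b_3$, $ub_3$, and $va_3$ because $p$ lies between two common neighbors. The other four non-edges are symmetric, so consider~$ub_1$. The triangles $ua_1a_2$ and $pb_1a_2$ are bounded by parts of edges, and neither contains~$F$: the first because $ub_3$ would then be split, the second because its interior misses $a_1b_1$. So both avoid~$F$. They cover the quadrilateral $upb_1a_2$. By Observation~\ref{obs:kite}, $p$ is on the same side of the line $ub_1$ as the common neighbor~$a_2$. This proves the claim.

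It follows that \emph{no ray from $p$ meets two partners}, since after crossing one of them the ray has left the side that contains the other.

Choose affine coordinates with origin~$p$, with $a_1$ on the positive $x$-axis, and with $b_1$ on the positive $y$-axis. The rays from $p$ that meet $a_1b_1$ or $a_2b_2$ fill the closed first and third quadrants. Exchanging the indices 1 and~2 if necessary, we may thus assume that $a_3b_3$ lies in the open second quadrant. The rays that meet $va_1$ or $va_2$ fill a closed half-plane bounded by the $x$-axis. Their common partner $ub_3$ avoids this half-plane, so $u$ is above the $x$-axis, like~$b_3$. The rays that meet $ub_1$ or $ub_2$ fill the closed half-plane that is bounded by the $y$-axis and contains~$u$. Their common partner $va_3$ avoids it, so $u$ is to the right of the $y$-axis, unlike~$a_3$. Hence $u$ is in the first quadrant. Now the positive $x$-axis meets both of the partners $ub_2$ and $va_1$, a contradiction.
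\end{proof}

\section{NP-Hardness}

Lemma~\ref{lem:color} is already one half of a reduction from 4-colorability. That problem is NP-hard, as one sees by adding a dominating vertex to an instance of 3-colorability~\cite{gjs}.

\begin{thm}\label{thm:hard}
The outside-obstacle graph sandwich problem is NP-hard, even if both input graphs are co-bipartite.
\end{thm}
\begin{proof}
Given $\Gamma$, construct the co-bipartite graphs $G_\Gamma\subseteq H_\Gamma$. If this instance has a solution, then $\Gamma$ is 4-colorable by Lemma~\ref{lem:color}.

Conversely, color $\Gamma$ properly with the four colors $(\sigma,\tau)\in\{-1,1\}^2$. Let $K$ have the cliques $Z$ and~$Z'$, and the edge $a_ib_j$ whenever $i$ and $j$ have different colors. Then $G_\Gamma\subseteq K\subseteq H_\Gamma$. If $i$ has color $(\sigma,\tau)$, put $a_i$ at $(2\sigma,\tau)$ and $b_i$ at $(\sigma,2\tau)$. Put $c$ at $(8,0)$.

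All vertices except $c$ are corners of a convex octagon, and the edges at $c$ stay in the strip $|y|\le1$. Every non-edge $a_ib_j$ is a side of the octagon and escapes vertically from its midpoint $(3\sigma/2,3\tau/2)$. The line $x=5$ meets edges only at heights $|y|\le 1/2$, and it meets the non-edges $cb_i$ at heights $|y|\ge 2/3$. So these non-edges escape along that line. By Observation~\ref{obs:ray}, $K$ has an outside-obstacle representation.
\end{proof}

\begin{cor}\label{cor}
The inside-obstacle and single-obstacle graph sandwich problems are NP-hard.
\end{cor}
\begin{proof}
Add a disjoint copy of $B_{11}$ to both graphs of an outside-obstacle instance. If a graph $K$ has an outside-obstacle representation, shrink it into a tiny disk within the triangle of Theorem~\ref{thm:inside}. The part of the triangle in the unbounded face of $K$ is connected and meets all non-edges of $K\cup B_{11}$. So $K\cup B_{11}$ has an inside-obstacle representation.

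Conversely, suppose that a face $F$ meets all non-edges of $K\cup B_{11}$, but that $K$ has no outside-obstacle representation. Neither has $B_{11}$, so $F$ lies in the interiors of both $\CH(K)$ and $\CH(B_{11})$. Take an extreme vertex $z$ of the whole drawing. It belongs to one of the two graphs and is outside the convex hull of the other. The tangent segment from $z$ to that hull is a non-edge that misses~$F$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{akl}
Alpert, H., Koch, C., Laison, J.D.: Obstacle numbers of graphs. Discrete Comput. Geom. 44(1), 223--244 (2010)

\bibitem{balko}
Balko, M., Chaplick, S., Ganian, R., Gupta, S., Hoffmann, M., Valtr, P., Wolff, A.: Bounding and computing obstacle numbers of graphs. SIAM J. Discrete Math. 38(2), 1537--1565 (2024)

\bibitem{berman}
Berman, L.W., Chappell, G.G., Faudree, J.R., Gimbel, J., Hartman, C., Williams, G.I.: Graphs with obstacle number greater than one. J. Graph Algorithms Appl. 21(6), 1107--1119 (2017)

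\bibitem{clpw}
Chaplick, S., Lipp, F., Park, J., Wolff, A.: Obstructing visibilities with one obstacle. In: Proc. 24th Int. Symp. Graph Drawing and Network Visualization (GD'16). Springer (2016). Full version: arXiv:1607.00278

\bibitem{ch}
Chv\'atal, V., Hammer, P.L.: Aggregation of inequalities in integer programming. Ann. Discrete Math. 1, 145--162 (1977)

\bibitem{firman}
Firman, O., Kindermann, P., Klawitter, J., Klemz, B., Klesen, F., Wolff, A.: Outside-obstacle representations with all vertices on the outer face. arXiv:2202.13015 (2022)

\bibitem{fss}
Fulek, R., Saeedi, N., Sar\i\"oz, D.: Convex obstacle numbers of outerplanar graphs and bipartite permutation graphs. In: Thirty Essays on Geometric Graph Theory, pp. 249--261. Springer (2013)

\bibitem{gjs}
Garey, M.R., Johnson, D.S., Stockmeyer, L.: Some simplified NP-complete graph problems. Theoret. Comput. Sci. 1(3), 237--267 (1976)

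\bibitem{ps}
Pach, J., Sar\i\"oz, D.: Small $(2,s)$-colorable graphs without 1-obstacle representations. arXiv:1012.5907 (2010)

\end{thebibliography}
\end{document}
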